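# A short proof of outlier-robust sparse mean estimation under heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Kane, Lee and Pensia proved that the mean of a heavy-tailed distribution on $\mathbb R^d$ can be estimated in polynomial time, to error $O(\sqrt\varepsilon)$ in every $k$-sparse direction, from $O((k^2\log d+\log(1/\tau))/\varepsilon)$ samples of which an $\varepsilon$-fraction is corrupted. Here $\tau$ is the failure probability. We give a short proof of the strong form of their theorem, with explicit constants and a complete analysis of the algorithm. One pointwise inequality controls all clippings of the data at once, and one convex program removes the outliers. The only outside results needed are McDiarmid's inequality and the ellipsoid method.

## 1. Introduction

### The theorem

Fix integers $1\le k\le d$. For $x\in\mathbb R^d$, let $\|x\|_{2,k}$ be the maximum of $\langle v,x\rangle$ over $k$-sparse unit vectors $v$. For a symmetric $d\times d$ matrix $A$, let $\|A\|_{\max}=\max_{j,l}|A_{jl}|$, and define
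$$
\mathcal X_k=\Big\{M\succeq0:\ \operatorname{tr}M=1,\ \sum_{j,l}|M_{jl}|\le k\Big\},\qquad
\|A\|_{\mathcal X_k}=\max_{M\in\mathcal X_k}|\operatorname{tr}(AM)|.
$$
Three facts are immediate.

* **(a)** If $v$ is a $k$-sparse unit vector, then $vv^\top\in\mathcal X_k$.
* **(b)** If $0\preceq A\preceq B$, then $\|A\|_{\mathcal X_k}\le\|B\|_{\mathcal X_k}$.
* **(c)** $\|A\|_{\mathcal X_k}\le\|B\|_{\mathcal X_k}+k\|A-B\|_{\max}$.

**Theorem 1.** *There is a $\operatorname{poly}(n,d)$-time algorithm, whose input is $\varepsilon$, $k$ and a list of $n$ points in $\mathbb R^d$, with the following guarantee. Let $0<\varepsilon\le1/40$ and $0<\tau<1$. Let $X_1,\dots,X_n$ be i.i.d. with mean $\mu$ and covariance $\Sigma$, and suppose that*
$$
\|\Sigma\|_{\mathcal X_k}\le1,\qquad \max_j\mathbb E(X_{1j}-\mu_j)^4\le\kappa,\qquad
n\ge\frac{40\,\big(k^2\log(2d)+\log(1/\tau)\big)}{\varepsilon}.
$$
*Then, with probability at least $1-\tau$, on every list that differs from $(X_1,\dots,X_n)$ in at most $\lceil\varepsilon n\rceil$ positions, the output $\hat\mu$ satisfies*
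$$
\|\hat\mu-\mu\|_{2,k}\le300\sqrt\varepsilon+1500\,\varepsilon\sqrt\kappa .
$$

The case $\kappa=O(1)$ is the strong form of the main theorem of Diakonikolas, Kane, Lee and Pensia [1, Theorem 4.2]. By (b), it contains the version for $\Sigma\preceq I$ [1, Theorem 1.3]. We write $\log(2d)$ for $\log d$ only to avoid a degeneracy at $d=1$.

If the adversary may also reorder the points, first shuffle the input uniformly. The composition of the two permutations is uniform and independent of the clean sample. The shuffled input therefore differs from an i.i.d. list in at most $\lceil\varepsilon n\rceil$ positions, and the theorem applies.

### Previous work

The only earlier proof I know is that of [1]. Its algorithm averages the data in blocks, clips each coordinate around a preliminary estimate, and calls the robust sparse estimator of Balakrishnan, Du, Li and Singh [2] as a black box. The analysis shows that a large subset of the clipped data is "stable". It has three parts.

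* Stability for a fixed clipping centre, with additive dependence on $\log(1/\tau)$, is proved in [1, §5]. This uses the minimax theorem, a VC bound for sparse halfspaces, random sparsification of matrices in $\mathcal X_k$, the Berry–Esseen theorem and the Paley–Zygmund inequality.
* The actual centre depends on the corrupted data. This is handled in [1, §6] by a Lipschitz estimate and a chain of five feasibility programs, using LP duality and two more randomized roundings.
* Appendices bound the moments of the clipped distribution and turn stable weights into stable subsets.

Three later papers are relevant. Cherapanamjeri and Lee [3] showed that concentration in Hamming distance upgrades any deterministic robust estimator from constant confidence to exponentially high confidence. They applied this to dense mean estimation, covariance estimation and regression. Iakovidis and Pensia [4] give an algorithm for the present problem that is faster for small $k$, but its sample bound has $k^4$ in place of $k^2$. Oliveira, Rico and Thompson [5] give a new proof of stability in the dense case, based on empirical processes.

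### What is new

The contribution is the proof. It rests on two short lemmas.

1. **Outlier removal by one convex program (Lemma 2).** The usual objective, the norm of a reweighted covariance, is not convex because the mean depends on the weights (see [5]). We instead charge *pairs* of points, as in the vertex cover LP. This objective is convex and is rounded by thresholding. It replaces the stability formalism and the imported algorithm of [2].
2. **All clippings at once (Lemma 3).** One explicit function dominates the product of two clipped coordinates, whatever the clipping centre. A bound on its exponential moment controls the clipping bias, the sampling error and the dependence of the centre on the data, all together.

I have not found either argument in the literature. Lemma 3 holds only with probability $1/2$. We raise this to $1-\tau$ by the Hamming-distance argument used in [3], which we give in full. That argument only amplifies a guarantee. The guarantee itself comes from the two lemmas.

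The proof also gives a little more than [1]. Theorem 1 has error $O(\sqrt\varepsilon)$ for fourth moments as large as $1/\varepsilon$. Section 6 shows that any fixed moment above the second suffices if $k^2$ is replaced by a larger power of $k$.

Several ingredients are borrowed. Steps 1 and 2 of the algorithm are those of [1], up to constants. The relaxation $\mathcal X_k$ is from [6] and was brought to robust estimation in [2]. Pairwise differences were used to eliminate the unknown mean in the filter of [7]. Threshold rounding for vertex cover is from [8]. Comparing two means through an overlap is the standard resilience argument [9]. The exponential inequality in Lemma 3 is in the style of Catoni [10].

### The two outside results

**McDiarmid's inequality** [11]. Let $g$ be a function of $N$ independent random variables that changes by at most $1$ when one variable is changed. Then, for $t>0$, each of the events $g\ge\mathbb Eg+t$ and $g\le\mathbb Eg-t$ has probability at most $e^{-2t^2/N}$.

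**The ellipsoid method** [12, Theorem 4.3.13]. Let a convex body be given by a membership oracle, an inscribed ball and a circumscribed ball. Let a convex function be given by an approximate evaluation oracle. Then the function can be minimized over the body, to accuracy $\delta$ in value and feasibility, in oracle time polynomial in the input size and $\log(1/\delta)$.

## 2. The algorithm

Put
$$
N=20\lceil\varepsilon n\rceil,\qquad m=\lfloor n/N\rfloor,\qquad r=2\sqrt{k/m},
$$
and write $t_+=\max(t,0)$.

1. **Average.** Split the first $mN$ input points into $N$ consecutive blocks of size $m$. Let $z_1,\dots,z_N$ be the block means.
2. **Clip.** For each coordinate $j$, let $b_j$ be a median of $z_{1j},\dots,z_{Nj}$. Let $y_{ij}$ be the point of $[b_j-2r,\,b_j+2r]$ nearest to $z_{ij}$.
3. **Solve.** Over the simplex $\Delta=\{p\in\mathbb R^N: p\ge0,\ \sum_ip_i\le N/10\}$, find a point $p$ that minimizes, to within $1/m$, the function
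$$
F(p)=\max_{M\in\mathcal X_k}\ \frac1{N^2}\sum_{i,i'=1}^N(1-p_i-p_{i'})_+\,(y_i-y_{i'})^\top M(y_i-y_{i'}).
$$
4. **Round.** Output the mean $\hat\mu$ of the points $y_i$ with $p_i\le1/3$.

One should read $p_i$ as the extent to which point $i$ is deleted. A pair costs nothing once $p_i+p_{i'}\ge1$.

**Running time.** Since every $M\in\mathcal X_k$ is positive semidefinite, $F$ is a maximum of nonnegative combinations of convex functions. So $F$ is convex.

Evaluating $F$ is a semidefinite program over $\mathcal X_k$. For $k=1$ it amounts to taking a largest diagonal entry. For $k\ge2$ the ellipsoid method solves it, because within the trace-one symmetric matrices $\mathcal X_k$ lies between the Frobenius balls of radii $1/d$ and $1$ about $I/d$.

Each quadratic form in $F$ is at most $16kr^2$, so $mF$ is $128k^2$-Lipschitz in $\ell_\infty$. Inverse-polynomial accuracy therefore suffices throughout. The ellipsoid method, followed by projection onto $\Delta$, performs Step 3 in $\operatorname{poly}(n,d)$ time.

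## 3. The convex program removes the outliers

This lemma is deterministic.

**Lemma 2.** *Let $y_1,\dots,y_N\in\mathbb R^d$ and $\sigma>0$. Suppose that some $G\subseteq[N]$ satisfies*
$$
|G|\ge0.9N,\qquad\Big\|\frac1N\sum_{i\in G}y_iy_i^\top\Big\|_{\mathcal X_k}\le\sigma^2 .
$$
*If $p\in\Delta$ and $F(p)\le\min_\Delta F+\sigma^2$, then the output of Step 4 satisfies $\|\hat\mu\|_{2,k}\le6\sigma$.*

*Proof.* The indicator vector of $[N]\setminus G$ lies in $\Delta$. It gives weight $1$ to the pairs in $G\times G$ and weight $0$ to all other pairs. Since
$$
\sum_{i,i'\in G}(y_i-y_{i'})(y_i-y_{i'})^\top
=2|G|\sum_{i\in G}y_iy_i^\top-2\Big(\sum_{i\in G}y_i\Big)\Big(\sum_{i\in G}y_i\Big)^{\!\top}
\preceq2N\sum_{i\in G}y_iy_i^\top ,
$$
we get $\min_\Delta F\le2\sigma^2$. Hence $F(p)\le3\sigma^2$.

Let $S=\{i:p_i\le1/3\}$ and $H=S\cap G$. From $\sum_ip_i\le N/10$ we get $|S|\ge0.7N$, and so $|H|\ge0.6N$.

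Fix a $k$-sparse unit vector $v$. Put $a_i=\langle v,y_i\rangle$, and let $\bar a_S$ and $\bar a_H$ be the averages of $a_i$ over $S$ and $H$. Every pair in $S\times S$ has weight at least $1/3$ in $F(p)$. Jensen's inequality and (a) give
$$
(\bar a_S-\bar a_H)^2\le\frac1{|S||H|}\sum_{i\in S,\ i'\in H}(a_i-a_{i'})^2\le\frac{3N^2F(p)}{|S||H|}\le\frac{9\sigma^2}{0.42}\le(4.7\sigma)^2
$$
and
$$
\bar a_H^{\,2}\le\frac1{|H|}\sum_{i\in G}a_i^2\le\frac{\sigma^2}{0.6}\le(1.3\sigma)^2 .
$$
Therefore $\langle v,\hat\mu\rangle=\bar a_S\le6\sigma$. ∎

## 4. All clippings at once

Call a map $h:\mathbb R^d\to[-3r,3r]^d$ an *$r$-clipping* if $h(u)_j=u_j$ whenever $|u_j|\le r$. Thus $h$ keeps the small coordinates and replaces the large ones by arbitrary values in $[-3r,3r]$.

**Lemma 3.** *Let $Z_1,\dots,Z_N$ be i.i.d. in $\mathbb R^d$, with $\mathbb EZ_1Z_1^\top=\Gamma$ and $\max_j\mathbb EZ_{1j}^4\le\beta$, and let $r>0$. There is a closed set $\mathcal A\subseteq(\mathbb R^d)^N$ that contains $(Z_1,\dots,Z_N)$ with probability at least $1/2$, such that for every $(x_1,\dots,x_N)\in\mathcal A$ and every $r$-clipping $h$,*
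$$
\Big\|\frac1N\sum_{i=1}^Nh(x_i)h(x_i)^\top-\Gamma\Big\|_{\max}\le\eta:=\frac{36\beta}{r^2}+\frac{18\,r^2\log(2d)}N .
$$

*Proof.* Dividing all vectors by $r$, we may assume $r=1$. Fix $j,l\in[d]$ and a sign $s\in\{\pm1\}$. For $u\in\mathbb R^d$, put $w=\max(|u_j|,|u_l|)$ and
$$
f(u)=\begin{cases}s\,u_ju_l/9&\text{if }w\le1,\\[2pt] 1&\text{if }w>1.\end{cases}
$$
By definition, every $1$-clipping $h$ satisfies
$$
s\,h(u)_j\,h(u)_l\le9f(u).\tag{1}
$$
We also have
$$
e^{f(u)}\le1+s\,u_ju_l/9+2w^4.\tag{2}
$$
For $w\le1$, this follows from $e^t\le1+t+t^2$ on $[-1,1]$. For $w>1$, the right side is at least $1-w^2/9+2w^4\ge26/9>e$.

Take expectations in (2) and use $w^4\le u_j^4+u_l^4$. This gives $\mathbb Ee^{f(Z_1)}\le\exp(s\Gamma_{jl}/9+4\beta)$. By Markov's inequality applied to $\prod_ie^{f(Z_i)}$, the condition
$$
\frac1N\sum_{i=1}^Nf(x_i)\le\frac{s\Gamma_{jl}}9+4\beta+\frac{\log(4d^2)}N\tag{3}
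$$
fails for $(x_1,\dots,x_N)=(Z_1,\dots,Z_N)$ with probability at most $1/(4d^2)$.

Let $\mathcal A$ be the set of lists that satisfy (3) for all $2d^2$ triples $(j,l,s)$. It has probability at least $1/2$, and it is closed because each $f$ is lower semicontinuous. On $\mathcal A$, inequalities (1) and (3) for both signs give the claim. ∎

## 5. Proof of Theorem 1

Translating the data leaves $F$ unchanged and translates the output, so assume $\mu=0$. The sample bound gives $\varepsilon n\ge1$, and so $20\varepsilon n\le N\le40\varepsilon n\le n$. Hence
$$
\frac1m\le\frac{2N}n\le80\varepsilon,\qquad N\ge800k^2\log(2d),\qquad \rho:=e^{-N/800}\le\frac\tau{2d}<\frac12.\tag{4}
$$

Let $Z_1,\dots,Z_N$ be the block means of the *clean* sample. They are i.i.d. with mean $0$ and covariance $\Gamma=\Sigma/m$. By (a), $\Sigma_{jj}\le1$. Expanding the fourth power gives
$$
\mathbb EZ_{1j}^4\le\frac{m\kappa+3m(m-1)}{m^4}\le\beta:=\frac3{m^2}+\frac\kappa{m^3}.
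$$
Let $\mathcal A$ and $\eta$ be given by Lemma 3.

**The good event.** We apply McDiarmid's inequality with $t=N/40$, so that each tail has probability at most $\rho$.

Let $D$ be the least number of vectors in $(Z_1,\dots,Z_N)$ that must be replaced to obtain a list in $\mathcal A$. (It is measurable, since projections of the closed set $\mathcal A$ are $\sigma$-compact.) Changing one $Z_i$ changes $D$ by at most $1$. Since $\mathbb P(D=0)\ge1/2>\rho$, the lower tail bound forces $\mathbb ED<N/40$. The upper tail bound then gives $D\le N/20$, except with probability $\rho$.

Let $C_j=\#\{i:|Z_{ij}|>r\}$. Chebyshev's inequality gives $\mathbb EC_j\le N/(mr^2)\le N/4$. So $C_j\le N/4+N/40$, except with probability $\rho$.

With probability at least $1-(d+1)\rho\ge1-\tau$, we therefore have
$$
D\le N/20\qquad\text{and}\qquad C_j\le0.3N\ \text{ for all }j.\tag{5}
$$
This event involves only the clean sample. Assume that it holds, and fix any corruption. The rest of the argument is deterministic.

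**Step 2 is an $r$-clipping.** At most $\lceil\varepsilon n\rceil=N/20$ blocks contain a corrupted point, so $z_i=Z_i$ for all but at most $N/20$ indices. By (5), for each $j$ at most $0.35N$ of the numbers $z_{ij}$ lie outside $[-r,r]$. Hence $|b_j|\le r$, and
$$
[-r,r]\subseteq[b_j-2r,\,b_j+2r]\subseteq[-3r,3r].
$$
Thus $y_i=h(z_i)$ for an $r$-clipping $h$.

**Conclusion.** By (5), some $(x_1,\dots,x_N)\in\mathcal A$ differs from $(Z_1,\dots,Z_N)$ in at most $N/20$ positions. So $G=\{i:z_i=x_i\}$ has at least $0.9N$ elements, and
$$
\sum_{i\in G}y_iy_i^\top\preceq\sum_{i=1}^Nh(x_i)h(x_i)^\top .
$$
Now use (b), (c) and Lemma 3, followed by $r^2=4k/m$ and (4):
$$
\Big\|\frac1N\sum_{i\in G}y_iy_i^\top\Big\|_{\mathcal X_k}
\le\|\Gamma\|_{\mathcal X_k}+k\eta
\le\frac1m+9m\beta+\frac{72k^2\log(2d)}{mN}
\le\frac{29}m+\frac{9\kappa}{m^2}=:\sigma^2 .
$$
The tolerance $1/m$ in Step 3 is at most $\sigma^2$. Lemma 2 and the bound $1/m\le80\varepsilon$ give
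$$
\|\hat\mu\|_{2,k}\le6\sigma\le6\sqrt{29\cdot80\,\varepsilon}+18\cdot80\,\varepsilon\sqrt\kappa\le300\sqrt\varepsilon+1500\,\varepsilon\sqrt\kappa .\qquad∎
$$

## 6. A by-product: fewer than four moments

This section is not needed for Theorem 1.

**Corollary 4.** *Let $2<q\le4$. In Theorem 1, replace the fourth-moment and sample-size assumptions by*
$$
\max_j\mathbb E|X_{1j}-\mu_j|^q\le\kappa,\qquad n\ge\frac{40\,\big(k^{q/(q-2)}\log(2d)+\log(1/\tau)\big)}\varepsilon .
$$
*Run the algorithm with $r^2=4k^{2/(q-2)}/m$. Then the conclusion holds with error at most $C\sqrt{(1+\kappa)\varepsilon}$, where $C$ is an absolute constant.*

*Proof.* Inequality (2) remains true with $w^q$ in place of $w^4$. Indeed, $w^q\ge w^4$ for $w\le1$, and $1-w^2/9+2w^q\ge26/9$ for $w>1$. So Lemma 3 holds with
$$
\beta=\max_j\mathbb E|Z_{1j}|^q,\qquad\eta=\frac{36\beta}{r^{q-2}}+\frac{18r^2\log(2d)}N .
$$
By the Marcinkiewicz–Zygmund inequality [13], centred i.i.d. variables $\xi_i$ satisfy $\mathbb E|\frac1m\sum_{i\le m}\xi_i|^q\le C_0m^{-q/2}\,\mathbb E|\xi_1|^q$ for $2\le q\le4$, with $C_0$ absolute. Thus $\beta\le C_0\kappa m^{-q/2}$.

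We have $r^{q-2}\ge k\,m^{1-q/2}$ and $N\ge800k^{q/(q-2)}\log(2d)$. Hence $k\eta\le(36C_0\kappa+1)/m$. Since $4\le mr^2\le4n$, the Chebyshev bound and the polynomial running time remain valid. Section 5 now applies with $\sigma^2=(36C_0\kappa+2)/m$. ∎

## References

[1] I. Diakonikolas, D. M. Kane, J. C. H. Lee and A. Pensia. Outlier-robust sparse mean estimation for heavy-tailed distributions. *NeurIPS* 2022. arXiv:2211.16333. Numbering refers to the arXiv version.

[2] S. Balakrishnan, S. S. Du, J. Li and A. Singh. Computationally efficient robust sparse estimation in high dimensions. *COLT* 2017.

[3] Y. Cherapanamjeri and D. Lee. Heavy-tailed contamination is easier than adversarial contamination. arXiv:2411.15306, 2024.

[4] G. Iakovidis and A. Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701, 2026.

[5] R. I. Oliveira, Z. F. Rico and P. Thompson. The optimization landscape of robust high-dimensional mean estimation: stability, moment adaptation, and mirror descent reweighting. arXiv:2611.14966, 2026.

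[6] A. d'Aspremont, L. El Ghaoui, M. I. Jordan and G. R. G. Lanckriet. A direct formulation for sparse PCA using semidefinite programming. *SIAM Review* 49, 2007.

[7] I. Diakonikolas, D. M. Kane, S. Karmalkar, A. Pensia and T. Pittas. List-decodable sparse mean estimation via difference-of-pairs filtering. arXiv:2206.05245, 2022.

[8] D. S. Hochbaum. Approximation algorithms for the set covering and vertex cover problems. *SIAM Journal on Computing* 11, 1982.

[9] J. Steinhardt, M. Charikar and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. *ITCS* 2018.

[10] O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 48, 2012.

[11] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics*, Cambridge University Press, 1989.

[12] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

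[13] J. Marcinkiewicz and A. Zygmund. Sur les fonctions indépendantes. *Fundamenta Mathematicae* 29, 1937.
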